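# A short proof of well-posedness for the contact line problem in 2-D Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Zheng and Tice on Stokes flow in a vessel with moving contact points. By the inverse function theorem, the velocity of the free surface determines the whole state, including the surface itself. This reduces the problem to a small perturbation of $\dot z+Az=0$, with $A$ positive and self-adjoint, which one contraction solves for all time. The corner regularity is derived from the Dirichlet Laplacian.

## 1. The theorem

### 1.1. The problem

We use the setting of [ZT]. Let $I=(-\ell,\ell)$. The vessel is a bounded domain whose part in $\{x_2\ge0\}$ is $I\times[0,L)$ and whose boundary is $C^2$ away from $(\pm\ell,L)$. The constants $\mu,\beta,g,\sigma$ are positive. The function $\mathscr V$ is an increasing $C^2$ diffeomorphism of $\mathbb R$ with $\mathscr V(0)=0$. Put $\mathscr W=\mathscr V^{-1}$ and $\kappa=\mathscr W'(0)$.

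Fix an equilibrium surface $\zeta_0\in C^\infty(\bar I)$ with $0<\zeta_0<L$, and put $m=\min\zeta_0$. Let $\Sigma$ be its graph, $\Omega$ the equilibrium fluid domain, and $\Sigma_s=\partial\Omega\setminus\Sigma$ the wall. Both corners of $\Omega$ have the same angle $\omega\in(0,\pi)$. The unit normal and tangent are $\nu$ and $\tau$. We identify functions on $\Sigma$ with functions on $I$.

The free surface is the graph of $\zeta=\zeta_0+\eta$. The fluid domain is the image of $\Omega$ under
$$\Phi(x)=\Big(x_1,\ x_2+\frac{\phi(x_2)}{\zeta_0(x_1)}(\mathcal PE\eta)\big(x_1,x_2-\zeta_0(x_1)\big)\Big).$$
Here $E:H^s(I)\to H^s(\mathbb R)$ is an extension operator bounded for $0\le s\le3$, and $\mathcal P$ is the Poisson extension to the lower half-plane. The smooth function $\phi$ vanishes for $x_2\le m/4$ and equals $x_2$ for $x_2\ge m/2$. With $(\nabla u)_{ij}=\partial_ju_i$, set
$$\mathcal A=(\nabla\Phi)^{-T},\quad J=\det\nabla\Phi,\quad \mathcal N=(-\zeta',1),\quad \mathcal N_0=(-\zeta_0',1),$$
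$$S=p\,\mathrm{Id}-\mu(\nabla u\,\mathcal A^T+\mathcal A\,\nabla u^T),\qquad w=\frac{\sigma\zeta'}{\sqrt{1+\zeta'^2}}-\frac{\sigma\zeta_0'}{\sqrt{1+\zeta_0'^2}} .$$
The problem for $U=(u,p,\eta)$ is
$$\begin{aligned}
&\mathcal A_{jk}\partial_kS_{ij}=0,\quad \mathcal A:\nabla u=0&&\text{in }\Omega,\\
&u\cdot\nu=0,\quad (S\nu-\beta u)\cdot\tau=0&&\text{on }\Sigma_s,\\
&S\mathcal N=(g\eta-w')\mathcal N,\quad u\cdot\mathcal N=\partial_t\eta&&\text{on }\Sigma,\\
&\partial_t\eta(\pm\ell)=\mathscr V(\mp w(\pm\ell)).
\end{aligned}\tag{1}$$

Let $H^1_\nu=\{v\in H^1(\Omega;\mathbb R^2):v\cdot\nu=0\text{ on }\Sigma_s\}$ and $H^{-1/2}=(H^{1/2}(I))^*$. We have $\partial_k(J\mathcal A_{jk})=0$, $J\mathcal A\mathcal N_0=\mathcal N$ on $\Sigma$, and $\mathcal A\nu=\nu$ on $\Sigma_s$. Integration by parts therefore shows that (1) is equivalent to the following system for $u\in H^1_\nu$, $p$, $\eta$ and the normal stress $h=g\eta-w'$:
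$$-\int_\Omega JS\mathcal A:\nabla v+\beta\int_{\Sigma_s}Ju\cdot v+\langle h,v\cdot\mathcal N\rangle=0\qquad(v\in H^1_\nu),\tag{2a}$$
$$\mathcal A:\nabla u=0,\qquad u\cdot\mathcal N=\partial_t\eta,\tag{2b}$$
$$\langle h,\varphi\rangle=\int_I(g\eta\varphi+w\varphi')+\sum_\pm\mathscr W(\partial_t\eta(\pm\ell))\varphi(\pm\ell)\qquad(\varphi\in H^1(I)).\tag{2c}$$
It also gives $\int_\Omega J\mathcal A:\nabla u=\int_Iu\cdot\mathcal N$, so the mean of $\eta$ is conserved. A ring over a space of functions on $I$ indicates mean zero.

### 1.2. Statement

Let $d$ be the distance to the corners, and fix $\max\{0,2-\pi/\omega\}<\delta<1$. The space $W^k_\delta$ has norm $\sum_{j\le k}\|d^\delta\nabla^jf\|_{L^2(\Omega)}$, and $W^{k-1/2}_\delta$ is its trace space on $\Sigma$.

Fix $\alpha\in(\frac12,1)$ and $\chi\in C^\infty(\mathbb R^2)$ such that $\chi=1$ for $x_2\ge m/4$ and the wall is $C^{2,\alpha}$ near $\operatorname{supp}\chi$. Such a $\chi$ always exists, because the wall is straight for $x_2>0$. If the whole wall is $C^{2,\alpha}$, take $\chi\equiv1$. Where $\chi$ vanishes, the slip condition is understood through (2a). Define
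$$\|U\|_{\rm lo}=\|u\|_{H^1}+\|p\|_{L^2}+\|\eta\|_{H^{3/2}},\qquad
\|U\|_{\rm hi}=\|U\|_{\rm lo}+\|\chi u\|_{W^2_\delta}+\|\chi p\|_{W^1_\delta}+\|\eta\|_{W^{5/2}_\delta},$$
$$\mathcal E=\|U\|_{\rm hi}^2+\|\partial_tU\|_{\rm lo}^2+\|\partial_t^2\eta\|_{H^1}^2,$$
$$\mathcal D=\|U\|_{\rm hi}^2+\|\partial_tU\|_{\rm hi}^2+\|\partial_t^2U\|_{\rm lo}^2+\|\partial_t^3\eta\|^2_{W^{1/2}_\delta}+\sum_\pm|\partial_t^3\eta(\pm\ell)|^2 .$$
For $\chi\equiv1$ these are equivalent to the energy and dissipation of [ZT]. To compare the corner terms, note that $u_1=0$ at the corners, so $\partial_t^ju\cdot\mathcal N=\partial_t^{j+1}\eta$ there.

The data are $\eta_0\in\mathring W^{5/2}_\delta$, $\eta_1\in\mathring H^{3/2}$ and $\eta_2\in\mathring H^1$, the initial values of $\eta$, $\partial_t\eta$ and $\partial_t^2\eta$. They are **compatible** if (2) and its formal time derivative hold at $t=0$, for some $(u,p)$ with $\|(u,p,\eta_0)\|_{\rm hi}<\infty$ and some $(\dot u,\dot p,\dot h)\in H^1_\nu\times L^2\times H^{-1/2}$. Put
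$$\mathfrak E_0=\|\eta_0\|^2_{W^{5/2}_\delta}+\|\eta_1\|_{H^{3/2}}^2+\|\eta_2\|_{H^1}^2 .$$

**Theorem 1.** *There are $\varepsilon_0,\lambda,C>0$ such that, for compatible data with $\mathfrak E_0\le\varepsilon_0$, problem (1) has a solution on $[0,\infty)$ that attains the data and satisfies*
$$\sup_{t\ge0}e^{\lambda t}\mathcal E(t)+\int_0^\infty\mathcal D(t)\,dt\le C\mathfrak E_0 .$$
*The map $\Phi$ is a $C^1$ diffeomorphism for every $t$. On any interval $[0,T]$, this is the only solution with these data and $\int_0^T\mathcal D<\infty$. Every sufficiently small $\eta_2\in\mathring H^1$ belongs to exactly one compatible triple with $\mathfrak E_0\le\varepsilon_0$.*

Restricting to $[0,T]$ gives Theorem 1.1 of [ZT]. Three points in that statement need care.

1. **Compatibility.** Our conditions are the systems at $t=0$ in [ZT, §3.1], which contain the corner relations of [ZT, §3.2]. They are necessary for a solution to exist (§5), so they lose no generality. The corner relations alone are not sufficient. They hold for $\eta_0=\eta_2=0$ and any mean-zero $\eta_1\in C_c^\infty(I)$, but then (2a) with $v=u$ forces $\eta_1=0$.
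2. **Pressure.** The stress condition fixes the additive constant in $p$, so the mean of $p$ cannot also be prescribed. We bound the full norms of $p$, and hence those of its mean-zero part.
3. **The wall.** In [ZT] the result is stated with $\chi\equiv1$ for every $C^2$ wall. The Appendix shows that this is false even for a $C^{2,1/2}$ wall. Theorem 1 covers every $C^2$ vessel, and has $\chi\equiv1$ in the optimal Hölder range $\alpha>\frac12$.

### 1.3. Earlier work and what is new

Zheng and Tice regularize the curvature term and solve a linear problem by a Galerkin method with a moving basis. They estimate two time derivatives, run a contraction, prove bounds uniform in the regularization, and pass to the limit. Uniqueness is a further argument. They take the weighted Stokes theory and the nonlinear energy estimates from Guo and Tice [GT], who deduce global existence and decay.

I know of no other proof for this problem. The later Navier–Stokes constructions [GTWYZ, Y] also use moving Galerkin bases and regularization. The paper [GKLMS] treats a different model, a wedge with a fixed contact angle.

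The present proof uses no approximate problems, no linear theory with time-dependent coefficients, and no result of [ZT] or [GT]. It rests on two observations.

* The regularization in [ZT] is introduced to control an integral $\int_Iw\varphi'$ with $w$ and $\varphi$ only of class $H^{1/2}$. The equations actually put $w$ in a slightly smaller space $\Theta$, and they control $\varphi(\pm\ell)$. The integral is then bounded (Lemma 3), so the nonlinear part of the curvature is an ordinary perturbation.
* We solve for $U$ in terms of $z=\partial_t\eta$. All the geometry then enters through one time-independent map $U=G(z)$, and all estimates of time derivatives come from the chain rule.

Several ingredients are classical. Without contact points, Stokes flow is commonly reduced to an equation for the surface; see [GP]. The space $\Theta$ is $H^{1/2}_{00}$ of [LM] plus affine functions. Lemma 4 is a case of Kondrat'ev's theorem [K], and (6) is an identity of the type in [Gr, §3.1]. Reading the slip condition as a Dirichlet condition for the vorticity is standard [CMR]. Contraction in a weaker norm is a device of Kato, also used in [ZT].

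### 1.4. Tools

We use the Sobolev embedding, multiplication and trace theorems, Korn's inequality, and the following facts.

**(T1)** Hardy's inequalities: $\|d^{\delta-1}f\|_{L^2}\lesssim\|f\|_{W^1_\delta}$; and if $s<0$ and $d^s\nabla f,\ d^{-1}f\in L^2$, then $d^{s-1}f\in L^2$.

**(T2)** Every mean-zero function in $L^2(\Omega)$ is the divergence of an $H^1_0$ field (Bogovskiĭ).

**(T3)** $C_c^\infty(I)$ is dense in $H^{1/2}(I)$, and $H^{-1/2}$ is the space of elements of $H^{-1/2}(\mathbb R)$ supported in $\bar I$ [M, Ch. 3].

**(T4)** $\Delta:H^2\cap H^1_0(\Omega)\to L^2(\Omega)$ is bijective. This holds on every bounded Lipschitz domain with a uniform exterior ball condition [A], and applies because $\omega<\pi$.

## 2. Function spaces

Fix $q>1$ so close to $1$ that $q<2/(1+\delta)$ and $r:=2q<1/(1-\alpha)$. Hölder's inequality gives $W^k_\delta\subset W^{k,q}(\Omega)$. If $\tilde\eta$ extends $\eta$, then $\partial_1\tilde\eta+\zeta_0'\partial_2\tilde\eta$ extends $\eta'$, so differentiation maps $W^{k+1/2}_\delta$ to $W^{k-1/2}_\delta$. Hence
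$$W^1_\delta\subset L^r(\Omega),\qquad H^{k+1/2}(I)\subset W^{k+1/2}_\delta\subset W^{k,q}(I)\quad(k=0,1,2).\tag{3}$$

Since $W^{2,q}(I)\subset H^{5/2-1/q}(I)$ and $\mathcal P$ gains half a derivative, the linear map $\eta\mapsto\Phi-\mathrm{id}$ is bounded as a map
$$W^{5/2}_\delta\to H^{3-1/q}(\Omega)\subset W^{2,r}(\Omega),\qquad\text{and}\qquad H^{3/2}(I)\to H^2(\Omega).\tag{4}$$
For $\eta$ small in $W^{5/2}_\delta$, the map $\Phi$ is thus $C^1$-close to the identity. It preserves vertical lines and has $\partial_2\Phi_2>0$, so it is a $C^1$ diffeomorphism onto the fluid domain.

For $\varphi$ in $H^{1/2}$ or $W^{3/2}_\delta$, put $v_\varphi=\tilde\varphi e_2$, where $\tilde\varphi$ is an extension in $H^1$ or $W^2_\delta$ that vanishes for $x_2\le m/4$. Then $v_\varphi\in H^1_\nu$, and $v_\varphi\cdot\mathcal N=\varphi$ for every $\eta$.

**Multipliers.** Functions in $W^{1,r}(\Omega)$ multiply $W^1_\delta$. Indeed, if $f\in W^1_\delta$, then $d^\delta f\in H^1$ by (T1), and $H^1\subset L^t$ for all $t<\infty$. By (T1), bounded functions with gradient $O(1/d)$ also multiply $W^1_\delta$. The indicator functions of $\Sigma$ and $\Sigma_s$ are traces of multipliers of the second kind. Since $\alpha>1-1/r$, a $C^\alpha$ function on $\Sigma$ or on $\Sigma_s$ is a trace of one of the first kind.

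Call a functional **regular** if it has the form
$$v\mapsto\int_\Omega P\cdot v+\int_{\partial\Omega}Q\cdot v,\qquad P\in W^0_\delta,\quad Q\in W^1_\delta .$$
These functionals are bounded on $H^1$, and we give them the quotient norm. By the previous paragraph and integration by parts,
$$\int_\Omega Q:\nabla v,\qquad\int_{\Sigma_s}Q\cdot v,\qquad\int_IQ\cdot v\qquad\text{are regular if }Q\in W^1_\delta .\tag{5}$$

**Lemma 2.** *If $\eta\in W^{2,q}(I)$ and $\eta''\in W^{1/2}_\delta$, then $\eta\in W^{5/2}_\delta$.*

*Proof.* By a partition of unity we may assume that $\eta$ vanishes near $\ell$. Use the coordinates $x=x_1+\ell$, $y=\zeta_0(x_1)-x_2$. Then $\eta''=Q(\cdot,0)$ for some $Q$ with $(x+y)^\delta\nabla Q\in L^2$ on the quadrant. Choose $\theta\in C_c^\infty(1,2)$ with integral $1$, and put
$$\tilde\eta(x,y)=\int\eta(x+ty)\theta(t)\,dt .$$
By Young's inequality, $\tilde\eta\in H^2$ for bounded $y$. Its third derivatives are $-y^{-1}\int\eta''(x+ty)(t^j\theta)'\,dt$. As $\int(t^j\theta)'=0$, we may subtract $Q(x,y)$ from $\eta''$ in this integral. This gives
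$$|\nabla^3\tilde\eta(x,y)|\lesssim\int_1^2\!\!\int_0^1|\nabla Q|\big(x+t(1-s)y,\ sy\big)\,ds\,dt .$$
The substitution inside has Jacobian $s$ and does not decrease $x+y$. Since $\int_0^1s^{-1/2}ds<\infty$, Minkowski's inequality gives $(x+y)^\delta\nabla^3\tilde\eta\in L^2$. A cutoff of $\tilde\eta$ is the required extension. ∎

**The space $\Theta$.** A function $w$ on $I$ belongs to $\Theta$ if there are constants $w_\pm$ such that its continuation by $w_+$ to the right and $w_-$ to the left lies in $H^{1/2}(-2\ell,2\ell)$. We use the norm of that continuation. The constants are unique, because a step function is not in $H^{1/2}$.

By (T3), the derivative $w'$ of the continuation lies in $H^{-1/2}$. By (3), $W^{3/2}_\delta\subset\Theta$, and there $w_\pm=w(\pm\ell)$.

**Lemma 3.** *Let $w\in L^2(I)$, $f\in H^{-1/2}$ and $c_\pm\in\mathbb R$. Then*
$$\int_Iw\varphi'+\langle f,\varphi\rangle=c_+\varphi(\ell)-c_-\varphi(-\ell)\qquad\text{for all }\varphi\in H^1(I)$$
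*if and only if $w\in\Theta$, $w_\pm=c_\pm$ and $w'=f$.*

*Proof.* It suffices to test with $\varphi\in C_c^\infty(\mathbb R)$. The identity then says that the continuation of $w$ by $c_\pm$ has derivative $f$. A function with derivative in $H^{-1/2}(\mathbb R)$ lies in $H^{1/2}_{\rm loc}$. ∎

## 3. Regularity at the corners

Let $E_s$ be the space of functions $\psi$ with $d^s\nabla\psi\in L^2(\Omega)$ and zero trace on $\partial\Omega$.

**Lemma 4.**

*(a) On $E_s$ we have $\|d^{s-1}\psi\|_{L^2}\lesssim\|d^s\nabla\psi\|_{L^2}$. If $|s|<\pi/\omega$, then $\Delta:E_s\to E_{-s}^*$ is bijective.*

*(b) If $\psi\in H^1_0$ and $d^{\delta-1}\Delta\psi\in L^2$, then $d^{\delta-3+j}\nabla^j\psi\in L^2$ for $j=0,1,2$.*

*Proof.* (a) Let $0<s_0<\pi/\omega$. If $d_0$ is small, each circle of radius less than $d_0$ about a corner meets $\Omega$ in an arc of angle at most $\pi/s_0$. On such an arc, Wirtinger's inequality gives $s_0^2\int\psi^2/d^2\le\int|\nabla\psi|^2$. With Poincaré's inequality away from the corners, this proves the first claim.

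Put $\rho=\min(d,d_0)$. Multiplication by $\rho^s$ is then an isomorphism $E_s\to H^1_0$. The bounded form $\int\nabla(\rho^{-s}\varphi)\cdot\nabla(\rho^s\psi)$ on $H^1_0$ has diagonal
$$\int|\nabla\psi|^2-s^2\int_{d<d_0}\frac{\psi^2}{d^2}\ \ge\ \Big(1-\frac{s^2}{s_0^2}\Big)\int|\nabla\psi|^2 .$$
Choose $s_0>|s|$ and apply the Lax–Milgram theorem.

(b) By (a), $\Delta\psi\in E_{2-\delta}^*$. Since $2-\delta<\pi/\omega$, some element of $E_{\delta-2}\subset H^1_0$ has the same Laplacian, and it must equal $\psi$. This gives $j=0,1$. Now smooth $d$ away from the corners. Then $d^{\delta-1}\psi\in H^1_0$ has Laplacian in $L^2$, and (T4) gives $j=2$. ∎

Write $\mathbb Du=\nabla u+\nabla u^T$. Call an $H^1$ field *tangent* if its normal component vanishes on all of $\partial\Omega$.

**Proposition 5.** *Let $u$ be tangent and supported in $\operatorname{supp}\chi$, with $\operatorname{div}u\in W^1_\delta$. Let $p\in L^2$. Suppose that $\int(\mu\mathbb Du-p\,\mathrm{Id}):\nabla v$ agrees with a regular functional on tangent fields $v$. Then $u\in W^2_\delta$ and $p\in W^1_\delta$.*

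*Proof. Step 1: $\operatorname{curl}u\in W^1_\delta$.* Let $k$ be the curvature of $\partial\Omega$. Tangent fields satisfy
$$\int_\Omega\mathbb Du:\nabla v=\int_\Omega(\operatorname{curl}u\operatorname{curl}v+2\operatorname{div}u\operatorname{div}v)-2\int_{\partial\Omega}k\,u\cdot v .\tag{6}$$
By polarization it suffices to take $u=v$, and then (6) reads $2\int\det\nabla v=\int_{\partial\Omega}k|v|^2$. For a $C^1$ tangent field vanishing near the corners, both sides equal $\oint v_1\,dv_2-v_2\,dv_1$. Such fields are dense. To see this, truncate $|v|$ and apply logarithmic cutoffs at the corners. Then write $v=(v\cdot\tau)\tau+v_0$, with a $C^1$ extension of $\tau$ and $v_0\in H^1_0$, and smooth $v\cdot\tau$ and $v_0$.

Take $v=(-\partial_2\psi,\partial_1\psi)$ with $\psi\in H^2\cap H^1_0$, so that $v=\tau\,\partial_\nu\psi$ on $\partial\Omega$. The tangent $\tau$ is piecewise $C^\alpha$, and so is $k$ near $\operatorname{supp}u$. Both therefore multiply traces of $W^1_\delta$. The hypothesis and (6) give a vector $P\in W^0_\delta$ and a scalar $Q\in W^1_\delta$ with
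$$\int_\Omega\operatorname{curl}u\,\Delta\psi=\int_\Omega P\cdot\nabla\psi+\int_{\partial\Omega}Q\,\partial_\nu\psi=\int_\Omega(P+\nabla Q)\cdot\nabla\psi+\int_\Omega Q\,\Delta\psi .$$
By Lemma 4(a), we can add an element of $E_\delta\subset W^1_\delta$ to $Q$ so that $\int(P+\nabla Q)\cdot\nabla\psi=0$ on $E_{-\delta}\supset H^2\cap H^1_0$. This does not change the trace of $Q$. By (T4), $\operatorname{curl}u=Q$.

*Step 2: $u\in W^2_\delta$.* Put $W=u_1-iu_2$. Then $2\bar\partial W=\operatorname{div}u-i\operatorname{curl}u\in W^1_\delta$. This property and tangency are preserved by smooth cutoffs, so we may assume that $u$ is supported in a small disc. On the disc, choose a complex function $\Gamma$ which, viewed as a vector, is tangent to $\partial\Omega$:

* For an interior disc, take $\Gamma=1$.
* At a boundary point other than a corner, take a nonvanishing $W^{2,r}$ extension of $\tau\in C^{1,\alpha}$.
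* At a corner $x^*$, take $\Gamma=(x_1-x_1^*)(1+i\zeta_0'(x_1))+i(x_2-\zeta_0(x_1))$.

In the last case $\Gamma$ is smooth and $\Gamma=(x_1-x_1^*)+i(x_2-x_2^*)+O(d^2)$. Thus $|\Gamma|\simeq d$ and $\bar\partial\Gamma=O(d)$.

The function $\Psi=\Gamma W\in H^1$ is real on $\partial\Omega$. In all three cases, $f=\bar\partial\Psi=\Gamma\bar\partial W+W\bar\partial\Gamma$ satisfies
$$d^{\delta-2}f\in L^2,\qquad d^{\delta-1}\nabla f\in L^2 .$$
At a corner this follows from (T1), and elsewhere from $W^{1,r}\cdot H^1\subset H^1$. Since $\Delta\operatorname{Im}\Psi=4\operatorname{Im}\partial f$, Lemma 4(b) applies to $\operatorname{Im}\Psi$.

The equation $\bar\partial\operatorname{Re}\Psi=f-i\bar\partial\operatorname{Im}\Psi$ determines the full gradient of $\operatorname{Re}\Psi$. Hence $d^{\delta-3+j}\nabla^j\Psi\in L^2$ for $j=1,2$, and also for $j=0$ by (T1). At a corner $|\nabla^j(1/\Gamma)|\lesssim d^{-1-j}$, and elsewhere $1/\Gamma\in W^{2,r}$. So $W=\Psi/\Gamma\in W^2_\delta$.

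Finally, test fields in $C_c^\infty(\Omega)$ give $\nabla p-\mu\operatorname{div}\mathbb Du\in W^0_\delta$. Hence $p\in W^1_\delta$. ∎

## 4. The surface velocity determines the state

### 4.1. Calculus on two levels

A *pair* $X=(X_1,X_0)$ consists of Banach spaces with a continuous inclusion $X_1\subset X_0$. A linear map between pairs is *bounded* if it is bounded on both levels. A bilinear map $X\times Y\to Z$ is a *product* if it is bounded as a map
$$X_1\times Y_1\to Z_1,\qquad X_1\times Y_0\to Z_0,\qquad X_0\times Y_1\to Z_0 .$$
A $C^1$ map $N$ from an open subset of $X_1$ to $Y_1$ is *admissible* if its derivatives extend to operators $dN(x):X_0\to Y_0$ that depend on $x\in X_1$ in a $C^1$ way, in operator norm. We use three rules.

**(R1)** Constants, bounded linear maps, products, and compositions of admissible maps are admissible. The extended derivatives are given by the product and chain rules.

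**(R2)** In a pair of function spaces where multiplication is a product, a convergent power series is admissible near $0$. Its derivative is multiplication by an element of $X_1$ that depends smoothly on $x$.

**(R3)** If $N$ is admissible and $dN(0)$ is invertible on both levels, then the local inverse of $N$ is admissible. This follows from the inverse function theorem on level 1 and the formula $d(N^{-1})(y)=dN(N^{-1}(y))^{-1}$.

We need the following pairs. In $\mathsf C$ we keep only functions that are constant for $x_2<m/4$.
$$\mathsf C=(W^{1,r}(\Omega),H^1(\Omega)),\qquad \mathsf S=(\{f\in L^2:\chi f\in W^1_\delta\},\ L^2(\Omega)),$$
$$\mathsf T=(W^{3/2}_\delta,H^{1/2}),\qquad \mathsf T_*=(W^{3/2}_\delta,\Theta),\qquad \mathsf B=(W^{1/2}_\delta,H^{-1/2}).$$

**Lemma 6.** *Multiplication is a product on each of $\mathsf C$, $\mathsf T$ and $\mathsf T_*$. It is also a product $\mathsf C\times\mathsf S\to\mathsf S$ and $\mathsf T\times\mathsf B\to\mathsf B$.*

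*Proof.* The algebra $W^{1,r}$ multiplies $W^1_\delta$ and contains $W^2_\delta$. By Leibniz's rule, $W^2_\delta$ is also an algebra. This settles level 1.

On $\Omega$, level 0 holds because $W^{1,r}$ multiplies $H^1$ and $L^2$, and $H^1\cdot L^r\subset L^2$. The last inclusion is needed only where $\chi=1$.

On an interval, $W^{1,q}\subset H^{3/2-1/q}$ multiplies $H^{1/2}$. By (3), $W^{3/2}_\delta$ therefore multiplies $H^{1/2}$ and its dual. It also multiplies $\Theta$, as one sees by continuing both factors by constants. Finally, $H^{1/2}\cdot L^q\subset H^{-1/2}$, because $H^{1/2}\subset L^t$ for all $t<\infty$. ∎

### 4.2. The equations as one map

Let $D=\{\eta\in\mathring H^1(I):\eta'\in\Theta\}$, so that $\mathring W^{5/2}_\delta\subset D\subset\mathring H^{3/2}$. Define pairs $X$ and $Z$ by
$$X_0=H^1_\nu\times L^2(\Omega)\times D,\qquad X_1=\{U\in X_0:\|U\|_{\rm hi}<\infty\},$$
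$$Z_0=\mathring H^{1/2}\times\mathbb R^2,\qquad Z_1=\mathring W^{3/2}_\delta\times\mathbb R^2 .$$
We identify $\varphi\in\mathring H^1$ with $(\varphi,\varphi(-\ell),\varphi(\ell))\in Z_0$. Then $D\subset\mathring H^{3/2}\subset Z_1$.

Let $\mathsf F_0=(H^1_\nu)^*$. Let $\mathsf F_1$ consist of the $F\in\mathsf F_0$ for which $v\mapsto F(\chi v)$ is regular, with the sum of the two norms. Put $Y=\mathsf F\times\mathsf S\times Z$, and let $\Pi$ subtract the mean on $I$. With $h=g\eta-w'$, define
$$\mathcal M(U)=\Big(\text{left side of (2a)},\ \ \mathcal A:\nabla u,\ \ \big(\Pi(u\cdot\mathcal N),\ \mathscr V(w_-),\ \mathscr V(-w_+)\big)\Big).$$
If $\mathcal A:\nabla u=0$, then $u\cdot\mathcal N$ has mean zero. So (1) is exactly
$$\mathcal M(U)=(0,0,\partial_t\eta).\tag{7}$$

**Lemma 7.** *The map $\mathcal M:X\to Y$ is admissible for $\eta$ small in $W^{5/2}_\delta$, and $\mathcal M(0)=0$.*

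*Proof.* We apply (R1), (R2) and Lemma 6 to each term.

By (4) and the geometric series for $1/J$, both $J$ and $\mathcal A$ are admissible with values in $\mathsf C$. Hence $JS\mathcal A$ and $\mathcal A:\nabla u$ are admissible in $\mathsf S$.

Next, $\mathcal N$ and $w$ are admissible in $\mathsf T_*\subset\mathsf T$. For $w$, use the binomial series in $(2\zeta_0'\eta'+\eta'^2)/(1+\zeta_0'^2)$. The map $w\mapsto w'$ is bounded from $\mathsf T_*$ to $\mathsf B$. So $h\mathcal N$ is admissible in $\mathsf B$, and $u\cdot\mathcal N$ is admissible in $\mathsf T$. The maps $w\mapsto w_\pm$ are bounded on $\mathsf T_*$, and $\mathscr V$ is admissible because it is $C^2$.

By (5), the first and third terms of (2a) are bounded linear images in $\mathsf F$ of $JS\mathcal A$ and $h\mathcal N$. The friction term is a product of $J$ and $u$. On level 1 this holds because $Ju\in H^1$, and on level 0 because $H^1$ functions have traces in $L^3$. ∎

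### 4.3. The linearization

Put $b=\sigma(1+\zeta_0'^2)^{-3/2}$ and
$$a(u,v)=\mu\int_\Omega\mathbb Du:\nabla v+\beta\int_{\Sigma_s}u\cdot v,\qquad e(\eta,\varphi)=\int_I(g\eta\varphi+b\eta'\varphi').$$
By Korn's inequality, the symmetric form $a$ is coercive on $H^1$. Let $\mathcal L=d\mathcal M(0)$. By Lemma 3, the equation $\mathcal LU=(F,\vartheta,(f,c_-,c_+))$ means that, for some $h\in H^{-1/2}$,
$$a(u,v)-\int_\Omega p\operatorname{div}v+\langle h,v\cdot\mathcal N_0\rangle=F(v)\qquad(v\in H^1_\nu),\tag{8a}$$
$$\operatorname{div}u=\vartheta,\qquad\Pi(u\cdot\mathcal N_0)=f,\tag{8b}$$
$$e(\eta,\varphi)+\kappa\sum_\pm c_\pm\varphi(\pm\ell)=\langle h,\varphi\rangle\qquad(\varphi\in H^1(I)).\tag{8c}$$

**Proposition 8.** *The operator $\mathcal L$ is invertible on both levels.*

*Proof. Level 0.* The operator $Bv=(\operatorname{div}v,\Pi(v\cdot\mathcal N_0))$ maps $H^1_\nu$ onto $L^2\times\mathring H^{1/2}$. Indeed, choose a constant $c$ with $\int_I(f+c)=\int_\Omega\vartheta$, and correct the divergence of $v_{f+c}$ by (T2).

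By the Lax–Milgram theorem, exactly one $u$ satisfies (8b) and $a(u,\cdot)=F$ on $\ker B$. By the closed range theorem, (8a) then holds for some $(p,h)\in L^2\times H^{-1/2}$. This pair is unique up to adding the same constant $c$ to both entries.

Equation (8c) has a unique solution $\eta\in H^1$, and $\eta'\in\Theta$ by Lemmas 3 and 6. Adding $c$ to $h$ adds $c/g$ to $\eta$. So exactly one choice of the constant gives $\eta\in D$.

*Level 1.* It suffices to show that this solution lies in $X_1$ when the data lie in $Y_1$. Then $\varphi=u\cdot\mathcal N_0\in W^{3/2}_\delta$. The field $\tilde u=\chi u-v_\varphi$ is tangent, and both $\operatorname{div}\tilde u$ and $\mathbb D\tilde u-\chi\mathbb Du$ lie in $W^1_\delta$. For tangent $v$, testing (8a) with $\chi v$ gives
$$\begin{aligned}\int(\mu\mathbb D\tilde u-\chi p\,\mathrm{Id}):\nabla v={}&F(\chi v)-\beta\int_{\Sigma_s}\chi u\cdot v-\int(\mu\mathbb Du-p\,\mathrm{Id})\nabla\chi\cdot v\\&+\mu\int(\mathbb D\tilde u-\chi\mathbb Du):\nabla v .\end{aligned}$$
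The right side is regular by (5). Proposition 5 gives $\chi u\in W^2_\delta$ and $\chi p\in W^1_\delta$.

Now (8a), tested with $\chi v$ for arbitrary $v\in H^1_\nu$, shows that $\langle h,v\cdot\mathcal N_0\rangle$ is a regular functional. Its interior density vanishes; let $Q$ be its boundary density. Test with $v_\psi$, where $\psi\in C_c^\infty(I)$ and the extension vanishes on $\Sigma_s$. By (T3), $h=|\mathcal N_0|Q_2\in W^{1/2}_\delta$. Hence $\eta''=(g\eta-h-b'\eta')/b\in W^{1/2}_\delta$, and Lemma 2 gives $\eta\in W^{5/2}_\delta$. ∎

For $z=(f,c_-,c_+)\in Z_0$, write $(u_z,p_z,\eta_z)=\mathcal L^{-1}(0,0,z)$. Since $u_z\cdot\mathcal N_0=f$, the formula
$$(z,\tilde z)_H=a(u_z,u_{\tilde z})+\kappa\sum_\pm c_\pm\tilde c_\pm$$
defines an equivalent inner product on $Z_0$. Call this Hilbert space $H$.

Let $V=\mathring H^1$ with inner product $e$. It is dense in $H$, because by (T3) end values can be changed at arbitrarily small cost in $H^{1/2}$. Let $A$ be the positive, invertible, self-adjoint operator on $H$ defined by $(A\eta,\varphi)_H=e(\eta,\varphi)$ for $\varphi\in V$.

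For $\varphi\in V$, take $v=u_\varphi$ in (8a) and combine with (8c). This gives $e(\eta_z,\varphi)=-(z,\varphi)_H$, that is,
$$\eta_z=-A^{-1}z .\tag{9}$$
So the domain of $A$ lies in $D$. Conversely, if $\eta\in D$, then Lemma 3 shows that $e(\eta,\cdot)$ is bounded on $H$. Hence **the domain of $A$ is $D$**. From now on we use the equivalent norm $\|\eta\|_D=\|A\eta\|_H$.

### 4.4. The inverse map

By Lemma 7, Proposition 8 and (R3),
$$G(z)=\mathcal M^{-1}(0,0,z)$$
is an admissible map $Z\to X$ near $0$. Let $G_\eta$ be its third component, and put $K(z)=dG_\eta(z):H\to D$. Then $K$ is a $C^1$ function of $z\in Z_1$, and $K(0)=-A^{-1}$ by (9).

Choose $\varepsilon>0$ so small that, for $\|z\|_{Z_1}\le\varepsilon$, the derivatives of $G$ in the definition of admissibility are bounded and
$$\|AK(z)+\mathrm{Id}\|_{H\to H}\le\tfrac12 .\tag{10}$$
After shrinking $\varepsilon$, every $U\in X_1$ satisfies
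$$\mathcal M(U)=(0,0,z),\quad\|\eta\|_{W^{5/2}_\delta}+\|z\|_{Z_1}\le\varepsilon\quad\Longrightarrow\quad U=G(z).\tag{11}$$
Indeed, $\mathcal M$ is affine in $(u,p)$, so $d\mathcal M(0,0,\eta)(u,p,0)=(0,0,z)-\mathcal M(0,0,\eta)$. This gives $\|U\|_{X_1}\lesssim\varepsilon$, and $\mathcal M$ is injective near $0$.

## 5. Proof of Theorem 1

**The data.** Let the data be compatible and small. By (11), $U_0=(u,p,\eta_0)$ equals $G(\eta_1)$. Apply Lemma 3 to the time derivative of (2c). It shows that $\dot w=\sigma(1+\zeta'^2)^{-3/2}\eta_1'$ lies in $\Theta$, with
$$\dot h=g\eta_1-\dot w',\qquad\mp\dot w_\pm=\mathscr W'(\eta_1(\pm\ell))\,\eta_2(\pm\ell).$$
By Lemma 6, $\eta_1\in D$. The differentiated system therefore reads $d\mathcal M(U_0)(\dot u,\dot p,\eta_1)=(0,0,\eta_2)$, so $(\dot u,\dot p,\eta_1)=dG(\eta_1)\eta_2$. In particular,
$$\eta_0=G_\eta(\eta_1),\qquad\eta_1=K(\eta_1)\eta_2,\tag{12}$$
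and $\|\eta_1\|_D\lesssim\|\eta_2\|_V$.

**Reduction.** Put $U=G(z)$ with $z=z(t)$. Then $\partial_t\eta=K(z)\dot z$, so (7) holds as soon as $K(z)\dot z=z$. By (10), $K(z):H\to D$ is invertible. We therefore have to solve
$$\dot z+Az=R(z),\qquad z(0)=\eta_1,\qquad\text{where }R(z)=K(z)^{-1}z+Az .\tag{13}$$
The map $R:D\to H$ is $C^1$ near $0$, with $R(0)=0$ and $dR(0)=0$. So $\|dR\|\le\frac12$ on a small ball. By (12), $\eta_2+A\eta_1=R(\eta_1)$.

**Existence.** Let $f\in L^2(\mathbb R_+;H)$ and $y_0\in V$. By the spectral theorem, the problem $\dot y+Ay=f$, $y(0)=y_0$ has a unique solution in $L^2(\mathbb R_+;D)\cap H^1(\mathbb R_+;H)$. It is continuous in $V$, and squaring the equation gives
$$\frac d{dt}\|y\|_V^2+\|\dot y\|_H^2+\|y\|_D^2=\|f\|_H^2 .\tag{14}$$

Put $\varrho^2=\|\eta_1\|_D^2+2\|\eta_1\|_V^2+2\|\eta_2\|_V^2\lesssim\mathfrak E_0$ and
$$\mathcal K=\{z\in H^1(\mathbb R_+;D):\ z(0)=\eta_1,\ \|z\|_{H^1(D)}\le\varrho\}.$$
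This set contains $e^{-t}\eta_1$. By weak compactness it is complete in the metric of $L^2(\mathbb R_+;D)$. Its elements satisfy $\sup_t\|z\|_D\le\varrho$, so for small $\varepsilon_0$ they stay in the ball where $\|dR\|\le\frac12$.

Given $\tilde z\in\mathcal K$, put $f=R(\tilde z)$, so that $\|f\|_{H^1(H)}\le\varrho/2$. Solve $\dot y+Ay=\dot f$ with $y(0)=\eta_2$, and set $z=\eta_1+\int_0^ty$. Since $\eta_2+A\eta_1=f(0)$, we have $\dot z+Az=f$. Applying (14) to $z$ and to $y$ gives
$$\|z\|^2_{H^1(D)}\le\|\eta_1\|_V^2+\|\eta_2\|_V^2+\varrho^2/4\le\varrho^2 .$$
Thus $\tilde z\mapsto z$ maps $\mathcal K$ to itself. By (14) for differences, it has Lipschitz constant at most $\frac12$ in $L^2(\mathbb R_+;D)$. Its fixed point solves (13).

Hence $U=G(z)$ solves (1), with $\partial_t\eta=z$ and $\partial_t^2\eta=y$. It attains the data by (12). Since $\eta$ stays small in $W^{5/2}_\delta$, the map $\Phi$ is a $C^1$ diffeomorphism by §2.

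**Estimates.** We have $\dot y+Ay=dR(z)y$, so (14) gives
$$\frac d{dt}\|y\|_V^2+\|\dot y\|_H^2+\tfrac34\|y\|_D^2\le0 .\tag{15}$$
By (13) and the chain rule,
$$z=K(z)y,\qquad\dot U=dG(z)y,\qquad\ddot U=dG(z)\dot y+\Big(\frac d{dt}dG(z)\Big)y .$$
Admissibility bounds $dG(z)$ on both levels, and gives $\|\frac d{dt}dG(z)\|_{H\to X_0}\lesssim\|y\|_{Z_1}\lesssim\|y\|_D$. Also $\|y\|_H\lesssim1$ by (15). Therefore
$$\|U\|_{X_1}+\|\dot U\|_{X_0}\lesssim\|y\|_H,\qquad\|\dot U\|_{X_1}+\|\ddot U\|_{X_0}\lesssim\|y\|_D+\|\dot y\|_H .$$
The norm $\|\dot y\|_H$ controls the last two terms of $\mathcal D$. So
$$\mathcal E\lesssim\|y\|_V^2,\qquad\mathcal D\lesssim\|y\|_D^2+\|\dot y\|_H^2 .$$
Since $\|y\|_V\lesssim\|y\|_D$, inequality (15) gives the estimate of the theorem.

**Uniqueness.** For small $\varepsilon_0$, our solution satisfies $\|\eta\|_{W^{5/2}_\delta}+\|z\|_{Z_1}\le\varepsilon/2$ at all times. Let $\tilde U$ be a solution on $[0,T]$ with the same data and finite dissipation, and put $\tilde z=\partial_t\tilde\eta$. Then $\tilde U$ is continuous in $X_1$, and $\tilde z$ is continuous in $\mathring H^{3/2}\subset Z_1$.

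As long as $\|\tilde\eta\|_{W^{5/2}_\delta}+\|\tilde z\|_{Z_1}\le\varepsilon$, (11) gives $\tilde U=G(\tilde z)$. The difference $\theta=\eta-\tilde\eta$ then satisfies $\theta=\bar K\dot\theta$, where $\bar K$ is the average of $K$ over the segment from $\tilde z$ to $z$. By (10),
$$\tfrac12\frac d{dt}\|\theta\|_V^2=(A\bar K\dot\theta,\dot\theta)_H\le0 .$$
So $\theta=0$, whence $\tilde z=z$ and $\tilde U=U$. By continuity the bound $\varepsilon$ is never reached, and the solutions agree on $[0,T]$.

**Necessity of compatibility.** Consider any solution with small data and $\sup\mathcal E+\int\mathcal D<\infty$. It is continuous in $\|\cdot\|_{\rm hi}$ and $C^1$ in $\|\cdot\|_{\rm lo}$, and $\partial_t^2\eta$ is weakly continuous in $H^1$. By (4) and Lemma 6, the first two terms of (2a) are $C^1$ near $t=0$ with values in $(H^1_\nu)^*$. Taking $v=v_\varphi$ shows that $h$ is $C^1$ in $H^{-1/2}$. So (2) can be differentiated at $t=0$, and the data are compatible.

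**The set of compatible data.** For small $\eta_2\in V$, the equation $\eta_1=A^{-1}(R(\eta_1)-\eta_2)$ has exactly one small solution in $D$, since $\|dR\|\le\frac12$. Thus exactly one small triple with this $\eta_2$ satisfies (12). The construction above used only (12), so this triple is the data of a solution and is therefore compatible. ∎

## Appendix. The cutoff cannot be omitted for rough walls

This appendix is not used in the proof. For the general relation between slip conditions and boundary regularity, see [BS].

**Proposition 9.** *There is a vessel with a $C^{2,1/2}$ wall in which every solution of (1) with $u(t)\in W^2_\delta(\Omega)$ has $u(t)=0$.*

In this vessel, Theorem 1 provides arbitrarily small compatible data with $\eta_1\ne0$. For these data no solution satisfies the estimate with $\chi\equiv1$.

*Proof.* Let the bottom contain an arc $\Lambda=\{x_2=\psi(x_1)\}$ with
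$$\psi''(x)=\sum_{n\ge1}2^{-n/2}\cos(2^nx).$$
This function is $C^{1/2}$, but it is not $H^{1/2}$ on any interval. Otherwise a tail of the series with short enough period would be $H^{1/2}$ on its circle, which its Fourier coefficients rule out.

Near $\Lambda$ we have $\Phi=\mathrm{id}$ and $u\in H^2$. The traces of $u_1,u_2$ lie in $H^{3/2}$ and satisfy $u_2=\psi'u_1$. If $u_1\ne0$ at some point, then $\psi'\in H^{3/2}$ nearby, which is false. So $u=0$ on $\Lambda$. Incompressibility and the slip condition then give $\nabla u=0$ on $\Lambda$.

The harmonic function $\operatorname{curl}u$ thus vanishes on $\Lambda$. Schauder estimates, applied to $\operatorname{curl}u$ and then to $\Delta u=\nabla^\perp\operatorname{curl}u$, show that $u$ is $C^2$ up to $\Lambda$.

Write $x=x_1+ix_2$ and $W=u_1-iu_2$. Since $\bar\partial W$ is harmonic, $f_1=\partial\bar\partial W$ and $f_0=\partial W-\bar xf_1$ are holomorphic. They are continuous up to $\Lambda$, where $\bar xf_1+f_0=0$.

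Suppose $f_1\ne0$ at a point of $\Lambda$. Then $f=-f_0/f_1$ is holomorphic on a one-sided neighbourhood of that point and equals $\bar x$ on $\Lambda$. Map the upper half-disc conformally onto this neighbourhood by $\varphi$, with the diameter going into $\Lambda$. The formula $\varphi(\xi)=\overline{f(\varphi(\bar\xi))}$ continues $\varphi$ holomorphically across the diameter. So $\Lambda$ contains an analytic arc, which is false.

Hence $f_1$ and $f_0$ vanish on $\Lambda$, and therefore near $\Lambda$. So $W$ is antiholomorphic near $\Lambda$ and vanishes on $\Lambda$, which forces $W=0$ there. The velocity is real-analytic in the connected fluid domain, so $u\equiv0$. ∎
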